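\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\Gb}{\overline G}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}

\begin{document}

\title[LLT polynomials of rectangles and weighted graphs]{An LLT polynomial of rectangles is determined by its weighted graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tom proved that the LLT polynomial of a tuple of rows depends only on an associated weighted graph. We extend this to all tuples of rectangles and strengthen it to an inequality: increasing edge weights changes the normalized LLT polynomial by $q-1$ times a Schur-positive function. We show that the theorem fails as soon as any other connected skew shape is allowed, and that it holds for all skew shapes once the edge weights are directed.
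\end{abstract}

\maketitle

\section{Introduction}

Lascoux, Leclerc and Thibon \cite{LLT} introduced LLT polynomials as $q$-analogues of products of Schur functions. They are the summands in the combinatorial formula for Macdonald polynomials \cite{HHL} and in the Shuffle Theorem \cite{CM}, and Grojnowski and Haiman \cite{GH} showed that they are Schur-positive. Quite different tuples of shapes can have the same LLT polynomial, so it is natural to ask which features of a tuple determine it.

When every shape is a single cell, the LLT polynomial is a generating function for colourings of a unit interval graph. It is also the graded character of a module defined by one congruence for each edge. This description goes back to Guay-Paquet \cite{GP}, and we use it in the form given by Masuda and Sato \cite{MS}, where the module is the equivariant cohomology of a manifold of Ayzenberg and Buchstaber \cite{AB}.

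When every shape is a row, Tom \cite{T1} attached a weighted graph to the tuple and proved in \cite{T2} that this graph determines the LLT polynomial. Transposing gives the same result for columns, for which a positive Schur expansion has recently been given \cite{JJL}. For other shapes, Keating \cite{K} found a sufficient condition under which two shapes can be swapped. We know of no earlier extension of Tom's theorem, even to tuples that mix rows with columns.

Our main result, Theorem \ref{thm:main}, extends Tom's theorem to arbitrary rectangles and shows that the LLT polynomial is monotone in the edge weights. The second statement gives new information even for rows. In Section \ref{sec:main} we deduce both from an explicit formula in terms of the graph, assuming a structural result, Lemma \ref{lem:key}. In Section \ref{sec:other} we treat the remaining shapes. Theorem \ref{thm:directed} shows that every LLT polynomial is determined by a graph with directed integer weights. Theorem \ref{thm:sharp} shows that, for each shape other than a rectangle, no weight that can be read from the LLT polynomial of a pair will suffice. In Section \ref{sec:key} we prove Lemma \ref{lem:key} by lifting relations like Tom's deletion-contraction relation to exact sequences. We do not use Tom's theorem, so we also obtain a new proof of it.

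\section{Background}

A \emph{shape} is a nonempty connected skew diagram in English notation, and translates count as the same shape. The cell $u$ in row $i$ and column $j$ has \emph{content} $c(u)=j-i$, and the cells of one content form a \emph{diagonal}. The \emph{first} and \emph{last} cells of a shape are its unique cells of smallest and largest content. We \emph{place} a shape $A$ by choosing a real number $\theta_A$ and giving each cell the \emph{position} $p(u)=c(u)+\theta_A$. A \emph{tuple} $\bm\lambda=(A_1,\ldots,A_n)$ is a sequence of placed shapes for which the $\theta_{A_i}$ are distinct modulo $\mathbb Z$. The \emph{relative position} of a pair $(A,B)$ consists of the two shapes and the integer $\lfloor p(v)-p(u)\rfloor$, where $u\in A$ and $v\in B$ are the last cells.

An ordered pair of cells $(u,v)$ is \emph{attacking} if $0<p(v)-p(u)<1$. If $T$ is a semistandard filling of all the shapes of $\bm\lambda$, then $\operatorname{inv}(T)$ is the number of attacking pairs $(u,v)$ with $T(u)>T(v)$. The \emph{LLT polynomial} is the symmetric function
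\[
G_{\bm\lambda}=G(A_1,\ldots,A_n)=\sum_Tq^{\operatorname{inv}(T)}\bm x^T.
\]
Taking $\theta_{A_i}=i\epsilon$ for small $\epsilon>0$ gives the definition used in \cite{T2}. Nothing is lost by assuming connectedness, because a disconnected diagram can be replaced by its components with slightly different values of $\theta$. The \emph{normalized} LLT polynomial $\Gb_{\bm\lambda}$ is $G_{\bm\lambda}$ divided by the lowest power of $q$ that occurs in it. For a tuple of rows we have $\Gb_{\bm\lambda}=G_{\bm\lambda}$.

Let $c$ be the content of a diagonal of $A$. If the lowest cell of this diagonal has both a right and a lower neighbour in $A$, then extending the diagonal downward by one cell gives a shape $A^\out_c$. If the highest cell has both a left and an upper neighbour in $A$, then extending it upward gives a shape $A^\inn_c$. We call an integer $c$ \emph{critical} for $A$ if one of these two shapes exists, or if $c$ is one less than the smallest content or one more than the largest content of $A$.

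We write $(a^r)$ for the rectangle with $r$ rows of length $a$, and $k_+$ for $\max\{k,0\}$. For a placed shape $A$, let $I(A)$ be the union of the intervals $[p(u)-\frac12,p(u)+\frac12]$ over its cells. This interval determines the placement.

\begin{definition}
For placed rectangles $A=(a^r)$ and $B=(b^s)$, let $h=\min\{r,s\}$, $w=\min\{a,b\}$ and
\[
M(A,B)=\min\bigl\{\bigl\lceil \text{length of }I(A)\cap I(B)\bigr\rceil,\ h+w-1\bigr\}.
\]
The \emph{weighted graph} $\Pi(\bm\lambda)$ of a tuple of rectangles has vertices $1,\ldots,n$. The weight of vertex $i$ is the unplaced shape $A_i$, and the weight of the edge $ij$ is $M_{ij}(\bm\lambda)=M(A_i,A_j)$. We write $\Pi(\bm\lambda)\le\Pi(\bm\mu)$ if there is a bijection $\varphi$ of the vertices that preserves their weights and satisfies $M_{ij}(\bm\lambda)\le M_{\varphi_i\varphi_j}(\bm\mu)$ for all $i\neq j$. If equality can be achieved for all $i\ne j$, we write $\Pi(\bm\lambda)\cong\Pi(\bm\mu)$.
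\end{definition}

For rows this is Tom's weighted graph, and his theorem \cite[Theorem 2.7]{T2} is Part 1 of the following result in that case.

\begin{theorem}\label{thm:main}
Let $\bm\lambda$ and $\bm\mu$ be tuples of rectangles.
\begin{enumerate}
\item If $\Pi(\bm\lambda)\cong\Pi(\bm\mu)$, then $\Gb_{\bm\lambda}=\Gb_{\bm\mu}$.
\item If $\Pi(\bm\lambda)\le\Pi(\bm\mu)$, then $(\Gb_{\bm\mu}-\Gb_{\bm\lambda})/(q-1)$ is Schur-positive.
\end{enumerate}
\end{theorem}

\begin{example}
Place four rectangles on the following intervals.
\[
\begin{array}{c|cccc}
&(3^3)&(2)&(1^2)&(3)\\\hline
\bm\lambda&[0,5]&[0.2,2.2]&[1.5,3.5]&[4.9,7.9]\\
\bm\mu&[0,5]&[0.5,2.5]&[0.2,2.2]&[4.9,7.9]
\end{array}
\]
Both graphs have $M_{12}=M_{13}=2$, $M_{23}=M_{14}=1$ and $M_{24}=M_{34}=0$, so $\Gb_{\bm\lambda}=\Gb_{\bm\mu}$. Moving the last rectangle to $[3.9,6.9]$ raises $M_{14}$ to $2$, and so adds $q-1$ times a Schur-positive function.
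\end{example}

The converse of Part 1 fails even for single cells \cite[Example 2.2]{T2}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section we prove Theorem \ref{thm:main} assuming Lemma \ref{lem:key}. The idea is to express the LLT polynomial as the character of a module that is defined by one condition for each pair of shapes.

Fix a complex vector space $V$. All representations are finite-dimensional polynomial representations of $GL(V)$, and $S_\nu V$ is the irreducible one with character $s_\nu$. When we apply the results to a given tuple, we take $\dim V$ to be at least its number of cells, so that characters determine symmetric functions. The character $\ch$ of a graded space records the degree by a power of $q$.

\begin{definition}\label{def:N}
A \emph{lattice} in a representation $W$ is a graded $GL(V)$-stable $\C[y]$-submodule $L\subseteq W[y]$ that contains $y^kW$ for some $k$. Two lattices are \emph{proportional} if one is a power of $y$ times the other.

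Suppose we are given representations $U_1,\ldots,U_n$ and a lattice $L_{ij}$ in $U_i\otimes U_j$ for each pair $i<j$. Let $U=U_1\otimes\cdots\otimes U_n$, and let $R\subseteq\C[z_1,\ldots,z_n]$ be the polynomial ring in $n-1$ variables generated by the differences $z_i-z_j$. Let $\widehat L_{ij}$ be the $R$-submodule of $U\otimes R$ generated by $L_{ij}\otimes\bigotimes_{k\ne i,j}U_k$, where $y=z_i-z_j$. We define
\[
\N=\bigcap_{i<j}\widehat L_{ij}\subseteq U\otimes R.
\]
\end{definition}

By complete reducibility, every lattice has the form
\begin{equation}\label{eq:split}
L=\bigoplus_ky^kW_k[y],\quad\text{where }W=\bigoplus_kW_k,\quad\text{so that}\quad(1-q)\ch L=\sum_kq^k\ch W_k.
\end{equation}
In particular, a lattice in a multiplicity-free representation is determined by its character. It also follows that $\widehat L_{ij}$ is free, and that $(U\otimes R)/\widehat L_{ij}$ is a direct sum of modules $R/(z_i-z_j)^k$. The difference for any other pair is a nonzerodivisor on this quotient, and therefore
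\begin{equation}\label{eq:scale}
\text{replacing }L_{ij}\text{ by }yL_{ij}\text{ replaces }\N\text{ by }(z_i-z_j)\N.
\end{equation}

Here is the structural result. It concerns arbitrary shapes and is proved in Section \ref{sec:key}.

\begin{lemma}\label{lem:key}
There are a representation $U_A$ with character $s_A$ for each shape $A$, and a lattice $L(A,B)$ in $U_A\otimes U_B$ for each pair of placed shapes, with the following properties. The lattice depends only on the relative position, and exchanging the tensor factors takes $L(A,B)$ to $L(B,A)$.
\begin{enumerate}
\item For every tuple $\bm\lambda=(A_1,\ldots,A_n)$, the module $\N(\bm\lambda)$ defined by the lattices $L(A_i,A_j)$ is free over $R$, and $(1-q)^{n-1}\ch\N(\bm\lambda)=G_{\bm\lambda}$.
\item If $B$ is moved so that none of its cells passes a point $\theta_A+c$ with $c$ critical for $A$, then $L(A,B)$ is replaced by a proportional lattice.
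\end{enumerate}
\end{lemma}

Note that $(1-q)\ch L(A,B)=G(A,B)$ by the case $n=2$. We now compute this for rectangles $A=(a^r)$ and $B=(b^s)$. By a theorem of Okada \cite{O}, the product $s_As_B$ is multiplicity-free, and each constituent $s_\nu$ has at most $r+s$ parts and satisfies
\begin{equation}\label{eq:okada}
0\le a+b-\nu_i=\nu_{r+s+1-i}\le w\qquad\text{for }1\le i\le h.
\end{equation}
Number the rows of each rectangle from its top. Let $m(A,B)$ be the number of attacking pairs $(u,v)$ in which $u$ has a larger row number than $v$, and let
\[
e_M(\nu)=\sum_{i=1}^h\min\{a+b-\nu_i,\ (M+1-i)_+\}.
\]
Schur expansions for two shapes go back to Carr\'e and Leclerc \cite{CL}. We prove the closed form that we need directly.

\begin{proposition}\label{prop:two}
Let $M=M(A,B)$ and $m=m(A,B)$. Then $G(A,B)=q^m\sum_\nu q^{e_M(\nu)}s_\nu$, where the sum is over the constituents of $s_As_B$.
\end{proposition}

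\begin{proof}
By \eqref{eq:split} we have $G(A,B)=\sum_\nu q^{d_\nu}s_\nu$ for some integers $d_\nu$. We show that $d_\nu=m+e_M(\nu)$ by induction on the number of cells. Let $\theta$ and $\eta$ be the positions of the top left cells of $A$ and $B$, and assume by symmetry that $\theta<\eta$. Put $\delta=\lfloor\eta-\theta\rfloor$. The right end of $I(A)$ minus the left end of $I(B)$ is $X=\theta-\eta+a+s-1$, and the right end of $I(B)$ minus the left end of $I(A)$ is $Y=\eta-\theta+b+r-1$. Both intervals have length at least $h+w-1$, so
\begin{equation}\label{eq:M}
M=\min\{\lceil X\rceil,\lceil Y\rceil,h+w-1\}_+ .
\end{equation}
Deleting both top rows, or both first columns, lowers each of these three numbers by one. If neither rectangle disappears, it therefore replaces $M$ by $(M-1)_+$. By \eqref{eq:okada}, either $\nu_1=a+b$ or $\nu$ has exactly $r+s$ parts.

\medskip
\noindent\textbf{Case 1: $\nu_1=a+b$.} Use a prime for the pair obtained by deleting the top rows, and let $\hat\nu=(\nu_2,\nu_3,\ldots)$. A filling with $a+b$ ones has them in the two top rows. Comparing coefficients of $x_1^{a+b}$ gives
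\begin{equation}\label{eq:row}
d_\nu=d'_{\hat\nu}+\#\{\text{attacking }(u,v):\ v\text{ is in a top row and }u\text{ is not}\}.
\end{equation}
The last term is $m-m'$. If $h\geq2$, then $e_M(\nu)=e'_{(M-1)_+}(\hat\nu)$ and we are done by induction. If $h=1$, then $d'_{\hat\nu}=m'=e_M(\nu)=0$.

\medskip
\noindent\textbf{Case 2: $\nu$ has $r+s$ parts.} Now use a prime for the pair obtained by deleting the first columns, and let $\hat\nu$ be $\nu$ without its first column. We use the identity $\omega G_{\bm\lambda}(\bm x;q)=q^JG_{\bm\lambda^t}(\bm x;q^{-1})$ \cite[Section 10]{HHL}, where $J$ is the number of attacking pairs and $\bm\lambda^t$ is obtained by transposing the shapes and negating the positions. Applying \eqref{eq:row} to the transposed pair gives
\[
J-d_\nu=J'-d'_{\hat\nu}+\#\{\text{attacking }(u,v):\ u\text{ is in a first column and }v\text{ is not}\}.
\]
So $d_\nu-d'_{\hat\nu}$ is the number of attacking pairs $(u,v)$ with $v$ in a first column. It follows that $(d_\nu-m)-(d'_{\hat\nu}-m')=P-Q$, where
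\begin{itemize}
\item $P$ counts attacking pairs with $v$ in a first column and $\operatorname{row}(u)\le\operatorname{row}(v)$,
\item $Q$ counts attacking pairs with $u$ but not $v$ in a first column and $\operatorname{row}(u)>\operatorname{row}(v)$.
\end{itemize}
Consider cells $(i,j)\in A$ and $(i+t,j')\in B$. They form an attacking pair in this order if $j=j'+\delta-t$, and in the opposite order if $j=j'+\delta+1-t$. Let $t_0=(\delta+1-a)_+$. The pairs counted by $P$ are those of the first kind with $j'=1$ and $t_0\le t\le\delta$. The pairs counted by $Q$ are those of the second kind with $j'=1$ and $t_0+1\le t\le\delta$. For each $t\geq 0$ there are $\min\{r,s-t\}_+$ choices of $i$. Since $\lceil X\rceil=a+s-1-\delta$ and $Y>h$, we obtain from \eqref{eq:M} that
\[
P-Q=\min\{r,s-t_0\}_+=\min\{h,\lceil X\rceil\}_+=\min\{h,M\}.
\]
By \eqref{eq:okada} we have $1\le a+b-\nu_i\le w$ for $i\le h$. If $w\geq2$, this gives $e_M(\nu)=\min\{h,M\}+e'_{(M-1)_+}(\hat\nu)$ and we are done by induction. If $w=1$, it gives $e_M(\nu)=\min\{h,M\}$, while $d'_{\hat\nu}=m'=0$.
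\end{proof}

We can now write down the LLT polynomial using only the graph. For a weighted graph $\Pi$, let $U_i=S_{A_i}V$, and let $\N(\Pi)$ be the set of all $f\in U\otimes R$ such that, for all $i<j$ and all $\nu$, the component of $f$ along $S_\nu V\subseteq U_i\otimes U_j$ is divisible by $(z_i-z_j)^{e_{M_{ij}}(\nu)}$.

\begin{theorem}\label{thm:formula}
For every tuple of rectangles $\bm\lambda$, the module $\N(\Pi(\bm\lambda))$ is free over $R$ and
\[
\Gb_{\bm\lambda}=(1-q)^{n-1}\ch\N(\Pi(\bm\lambda)).
\]
\end{theorem}

\begin{proof}
Let $m_{ij}=m(A_i,A_j)$. Proposition \ref{prop:two} determines each lattice $L(A_i,A_j)$, and by \eqref{eq:scale} we have $\N(\bm\lambda)=\prod_{i<j}(z_i-z_j)^{m_{ij}}\N(\Pi(\bm\lambda))$. By Lemma \ref{lem:key}, the module $\N(\Pi(\bm\lambda))$ is free and the right side of our formula is $q^{-\sum m_{ij}}G_{\bm\lambda}$. This has no negative powers of $q$. It has a nonzero constant term, because filling each cell with its row number gives $\sum m_{ij}$ inversions.
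\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part 1 is immediate from Theorem \ref{thm:formula}. For Part 2, relabel so that $\varphi$ is the identity. Because $e_M(\nu)$ is weakly increasing in $M$, we have $\N(\Pi(\bm\mu))\subseteq\N(\Pi(\bm\lambda))$. Fix a partition $\sigma$ and apply $\operatorname{Hom}_{GL(V)}(S_\sigma V,-)$. We get graded modules $N'\subseteq N$, which are free because they are direct summands of free modules. Their ranks both equal the coefficient of $s_\sigma$ in $\prod_is_{A_i}$.

Let $d_1\le d_2\le\cdots$ and $d_1'\le d_2'\le\cdots$ be the degrees of homogeneous bases of $N$ and $N'$. The first $k$ basis elements of $N'$ are linearly independent, and they lie in the span of the basis elements of $N$ of degree at most $d_k'$. Hence $d_k\le d_k'$. The coefficient of $s_\sigma$ in $(\Gb_{\bm\mu}-\Gb_{\bm\lambda})/(q-1)$ is $\sum_k(q^{d_k'}-q^{d_k})/(q-1)$, which has nonnegative coefficients.
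\end{proof}

\section{Shapes that are not rectangles}\label{sec:other}

We first extend Part 1 of Theorem \ref{thm:main} to all LLT polynomials. For placed shapes $A$ and $B$, define the \emph{directed weight}
\[
D(A,B)=\#\{(c,v):\ c\text{ is critical for }A,\ v\in B,\ p(v)>\theta_A+c\}.
\]

\begin{theorem}\label{thm:directed}
Let $\bm\lambda=(A_1,\ldots,A_n)$ and $\bm\mu=(B_1,\ldots,B_n)$ be tuples in which $A_i$ and $B_i$ are placements of the same shape. Suppose that each pair $i<j$ satisfies at least one of the following.
\begin{enumerate}
\item $D(A_i,A_j)=D(B_i,B_j)$ or $D(A_j,A_i)=D(B_j,B_i)$.
\item Neither $(A_i,A_j)$ nor $(B_i,B_j)$ contains an attacking pair.
\item $s_{A_i}s_{A_j}$ is multiplicity-free and $\Gb(A_i,A_j)=\Gb(B_i,B_j)$. This holds in particular for two rectangles with $M(A_i,A_j)=M(B_i,B_j)$.
\end{enumerate}
Then $\Gb_{\bm\lambda}=\Gb_{\bm\mu}$.
\end{theorem}

\begin{proof}
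By Lemma \ref{lem:key} and \eqref{eq:scale}, it suffices to show that $L(A_i,A_j)$ and $L(B_i,B_j)$ are proportional. The weight $D(A,B)$ is a sum of indicators that are all weakly increasing in $\theta_B-\theta_A$. So in Case 1 none of these indicators changes, and Part 2 of Lemma \ref{lem:key} applies. In Cases 2 and 3, the claim follows from \eqref{eq:split}.
\end{proof}

Our next goal is to show that the directions cannot be forgotten. We need a relation that moves a single cell across a diagonal, which will also be used in Section \ref{sec:key}. It is of the same kind as the relations in \cite{CM}, \cite{K} and \cite[Lemma 3.17]{T1}.

\begin{lemma}\label{lem:cross}
Let $(A,\bm\tau)$ be a tuple, where $\bm\tau$ may be empty, and let $c$ be an integer. Let $u^\pm$ be a single cell at position $\theta_A+c\pm\epsilon$, with $\epsilon>0$ sufficiently small, and put $G^\pm=G(A,u^\pm,\bm\tau)$.
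\begin{enumerate}
\item Suppose that $A$ has a diagonal of content $c$. There are integers $k_\pm$, depending only on the diagonals $c-1,c,c+1$ of $A$, such that every filling has $k_\pm$ or $k_\pm+1$ inversions between $A$ and $u^\pm$, and
\[
q^{-k_-}G^--q^{-k_+}G^+=(1-q)\bigl(G(A_c^\out,\bm\tau)-G(A_c^\inn,\bm\tau)\bigr).
\]
A term on the right is omitted if its shape does not exist.
\item Suppose that the last cell of $A$ has content $c-1$. Let $A^\rightarrow$ and $A^\uparrow$ be obtained by adding a cell to the right of it and above it, respectively. Then
\[
G^--qG^+=(1-q)G(A^\rightarrow,\bm\tau)\quad\text{and}\quad G^+-G^-=(1-q)G(A^\uparrow,\bm\tau).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The cells $u^\pm$ attack the cells of $\bm\tau$ exactly as a cell of content $c$ in $A$ would. Part 2 follows because $G^+=G(A^\rightarrow,\bm\tau)+G(A^\uparrow,\bm\tau)$ and $G^-=G(A^\rightarrow,\bm\tau)+qG(A^\uparrow,\bm\tau)$.

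For Part 1, let $t$ be the entry of $u^\pm$, let $t_1<\cdots<t_k$ be the entries on diagonal $c$, and put $t_0=-\infty$ and $t_{k+1}=\infty$. For $0\le j\le k$, let $\ell_j$ be the entry below $t_j$ and to the left of $t_{j+1}$, and let $\rho_j$ be the entry to the right of $t_j$ and above $t_{j+1}$. These are all the entries on diagonals $c\pm1$. Only those with $j=0$ or $j=k$ can be missing, and we then set them to $-\infty$ or $\infty$ respectively. The entries that are present satisfy
\[
t_j<\ell_j\le t_{j+1}\quad\text{and}\quad t_j\le\rho_j<t_{j+1}.
\]
Let $k_-$ be $k-1$ if $\ell_k$ is missing and $k$ otherwise. Let $k_+$ be $k-1$ if $\rho_0$ is missing and $k$ otherwise. The inversions between $A$ and $u^-$ come from entries $\ell_i>t$ and $t_i<t$. Those between $A$ and $u^+$ come from entries $t_i>t$ and $\rho_i<t$. Hence their numbers are $k_-+\delta_-$ and $k_++\delta_+$, where $\delta_-=\delta_+=0$ if $t$ is one of the $t_i$, and
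\[
\delta_-=\chi(t<\ell_j),\qquad\delta_+=\chi(t>\rho_j)\qquad\text{if }t_j<t<t_{j+1}.
\]
Here $\chi$ is $1$ on true statements and $0$ on false ones.

Fillings with $\delta_-=\delta_+$ contribute nothing to the left side of the identity. Exchanging $t$ with $t_{j+1}$ is a bijection from the fillings with $(\delta_-,\delta_+)=(0,1)$ and $j<k$ to those with $(\delta_-,\delta_+)=(1,0)$ and $j>0$. It preserves the monomial and the number of all other inversions, so these contributions cancel. The remaining fillings either have $t\geq\ell_k$ and $t>\rho_k$, or have $t<\ell_0$ and $t\le\rho_0$. They are exactly the fillings of $(A_c^\out,\bm\tau)$ and of $(A_c^\inn,\bm\tau)$, and they carry the factors $1-q$ and $q-1$ respectively.
\end{proof}

For shapes $A$ and $B$, let $A\odot B$ be the shape formed by putting the first cell of $B$ immediately to the right of the last cell of $A$. The next proof adapts the cell transfer method of Lam and Pylyavskyy \cite{LP}.

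\begin{lemma}\label{lem:transfer}
If $A^\out=A_c^\out$ exists, then $s_{A^\out\odot A}-s_{A\odot A^\out}$ is nonzero and monomial-positive. If $A^\inn=A_c^\inn$ exists, then the same holds for $s_{A\odot A^\inn}-s_{A^\inn\odot A}$.
\end{lemma}

\begin{proof}
The second statement follows from the first by a rotation through $180^\circ$. Let $v_0$ be the added cell, and let $f$ and $l$ be the first and last cells of $A$, which are also those of $A^\out$. Consider pairs $(S,S')$ of semistandard fillings of $A^\out$ and $A$, and set $S'(v_0)=\infty$. If $v$ is the right or lower neighbour of $u$ in $A^\out$, call $uv$ \emph{tight} if $\max\{S(u),S'(u)\}$ and $\min\{S(v),S'(v)\}$ violate the inequality required between $u$ and $v$. In that case $S'-S$ is nonzero and has the same sign at $u$ and $v$, since otherwise this maximum and this minimum would be entries of the same filling.

Let $K$ be the set of cells joined to $v_0$ by paths of tight pairs, so that $S<S'$ on $K$. Exchange $S$ and $S'$ outside $K$. The resulting fillings $(\hat S,\hat S')$ are semistandard because no tight pair leaves $K$. Tightness is unchanged, so we have a weight-preserving involution. Moreover $\hat S\le S'$ and $\hat S'\geq S$ on $A$. Therefore $S'(l)\le S(f)$ implies $\hat S(l)\le\hat S'(f)$, and we have an injection from the fillings of $A\odot A^\out$ to those of $A^\out\odot A$.

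Finally, take a pair in which every entry of $S$ is less than every entry of $S'$. It is a filling of $A^\out\odot A$ but not of $A\odot A^\out$. Since $K=A^\out$, it is fixed by the involution, so it is not in the image of the injection.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $A$ be any shape that is not a rectangle. There are tuples $\bm\lambda$ and $\bm\mu$, each consisting of two copies of $A$ and a single cell, such that corresponding pairs of shapes have equal LLT polynomials, but $\Gb_{\bm\lambda}\neq\Gb_{\bm\mu}$.
\end{theorem}

\begin{proof}
Let $A$ have contents $1,\ldots,k$ and $\theta_A=0$. Two consecutive rows of $A$ differ at their left or right ends, so $A_c^\inn$ or $A_c^\out$ exists for some $2\le c\le k-1$. Let $B^\pm$ be a copy of $A$ with $\theta=\pm(k-\frac14)$, and let $u_d$ be a single cell at position $d$. For $d=c\pm\frac12$, put
\[
\bm\lambda_d=(A,B^+,u_d)\quad\text{and}\quad\bm\mu_d=(A,B^-,u_d).
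\]
The cell $u_d$ does not attack $B^\pm$, and the pair $(B^-,A)$ is a translate of $(A,B^+)$. So corresponding pairs have equal LLT polynomials.

Suppose that $\Gb_{\bm\lambda_d}=\Gb_{\bm\mu_d}$ for both values of $d$. The value and the first $q$-derivative of an LLT polynomial at $q=1$ are determined by its pairs of shapes, so in fact $G_{\bm\lambda_d}=G_{\bm\mu_d}$. Let $E=A\odot A$, with contents $1,\ldots,2k$ and $\theta_E=0$. There is exactly one attacking pair between the two copies of $A$. Separating the fillings according to whether it is an inversion, we get
\begin{align*}
G_{\bm\lambda_d}&=q\,s_A\,G(A,u_d)+(1-q)\,G(E,u_d),\\
G_{\bm\mu_d}&=q\,s_A\,G(A,u_d)+(1-q)\,G(E,u_{d+k}).
\end{align*}
Hence $G(E,u_d)=G(E,u_{d+k})$ for $d=c\pm\frac12$. Now apply Lemma \ref{lem:cross} to $E$ at the contents $c$ and $c+k$, where the integers $k_\pm$ are the same. We obtain
\[
s_{A_c^\out\odot A}-s_{A_c^\inn\odot A}=s_{A\odot A_c^\out}-s_{A\odot A_c^\inn},
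\]
with nonexistent terms omitted. This contradicts Lemma \ref{lem:transfer}.
\end{proof}

\begin{example}
Let $A=(2,1)$, $c=2$ and $d=\frac52$. At $q=0$, the polynomials $G_{\bm\lambda_d}$ and $G_{\bm\mu_d}$ are the Schur functions of the ribbons with row lengths $1,4,2$ and $1,3,3$, which are different.
\end{example}

\begin{corollary}
Let $\mathcal C$ be a set of shapes that contains the single cell. The normalized LLT polynomial of every tuple from $\mathcal C$ is determined by its shapes and the normalized LLT polynomials of its pairs if and only if every member of $\mathcal C$ is a rectangle.
\end{corollary}

\begin{proof}
Rectangles satisfy Condition 3 of Theorem \ref{thm:directed} whenever the polynomials of the pairs agree. Theorem \ref{thm:sharp} gives the converse.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

We will start from single cells and attach one cell at a time. At each step, Lemma \ref{lem:cross} expresses the new LLT polynomial as a difference of two old ones, and we realize this difference as a quotient of free modules. For this we need one module to contain the other, which will follow from a careful choice of the cell.

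Let $A$ be a shape with at least two cells, whose top row has length $\alpha$ and whose last column has length $\beta$. Let $v_A$ be the lowest cell of the last column if $\beta\le\alpha$, and the leftmost cell of the top row if $\alpha<\beta$. Put $A^\circ=A\setminus\{v_A\}$.

\begin{proposition}\label{prop:cell}
Let $c=c(v_A)$. Then $A^\circ$ is a shape, every integer other than $c$ that is critical for $A^\circ$ is critical for $A$, and one of the following holds.
\begin{enumerate}
\item $A$ is $(A^\circ)^\rightarrow$ or $(A^\circ)^\uparrow$.
\item Exactly one of $(A^\circ)_c^\out$ and $(A^\circ)_c^\inn$ exists, and it equals $A$. Moreover, $c(v_{A^\circ})=c+1$ and $c$ is not critical for $A^{\circ\circ}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\min\{\alpha,\beta\}=1$, then $v_A$ is the last cell of $A$ and has only one neighbour, so the first possibility holds. Suppose that $2\le\beta\le\alpha$, and write $v_A=(\beta,k)$, where the top row is row $1$. Column $k-1$ contains rows $1,\ldots,\beta$, so $A^\circ$ is connected and $A=(A^\circ)_c^\out$. Since $\beta\le\alpha$, diagonal $c$ begins in the top row, so it cannot be extended upward in $A^\circ$ or $A^{\circ\circ}$. We have $v_{A^\circ}=(\beta-1,k)$, and once this cell is removed the lowest cell $(\beta-1,k-1)$ of diagonal $c$ has no right neighbour. So the second possibility holds. The case $2\le\alpha<\beta$ is the same after reflecting in an antidiagonal.

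For the claim about critical integers, note that adding $v_A$ changes only diagonal $c$ and removes no neighbours, and that it enlarges the range of contents only by $c$.
\end{proof}

Call two lattices $L$ and $L'$ in the same representation \emph{adjacent} if $yL\subseteq y^sL'\subseteq L$ for some integer $s$. This relation is symmetric, and it is preserved when either lattice is replaced by a proportional one.

\begin{proposition}\label{prop:adj}
Let $L$ and $L'$ be adjacent. Then one contains the other. If their characters differ by a factor that is a power of $q$, then they are proportional.
\end{proposition}

\begin{proof}
If $s\le0$ then $L'\subseteq L$, and if $s\geq1$ then $L\subseteq L'$. For the second statement, we may assume that $yL\subseteq L'\subseteq L\neq0$ and $\ch L'=q^j\ch L$. Comparing lowest degrees shows that $j$ is $0$ or $1$, so $L'$ is $L$ or $yL$.
\end{proof}

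\begin{proof}[Proof of Lemma \ref{lem:key}]
The \emph{excess} of a tuple is its number of cells minus its number of shapes. By induction on $e$, we construct $U_A$ for shapes with at most $e+1$ cells and $L(A,B)$ for pairs of excess at most $e$. Write $L_A^\pm(c)=L(A,u^\pm)$, where $u^\pm$ is a single cell at position $\theta_A+c\pm\frac12$. We prove the following statements along the way.
\begin{enumerate}
\item[(I)] Part 1 of the lemma holds for tuples of excess at most $e$.
\item[(II)] If $(A,\bm\tau)$ has excess at most $e$ and $|A|\geq2$, then $\N(A,\bm\tau)=\pi_A\N(A^\circ,v',\bm\tau)$, where $v'$ and $\pi_A$ are defined in Steps 1 and 2.
\item[(III)] Let $|A|\le e+1$. If $c$ is not critical for $A$, then $L_A^+(c)$ and $L_A^-(c)$ are proportional. They are adjacent if $c-1$ is the largest content of $A$, and also if $|A|\geq2$, $|c-c(v_A)|=1$ and $c$ is not critical for $A^\circ$.
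\end{enumerate}

\medskip
\noindent\textbf{Step 0: Single cells.}
For a single cell let $U_A=V$. For two cells, let the lattice be $\operatorname{Sym}^2V\oplus y(V\otimes V)[y]$ if they attack and $(V\otimes V)[y]$ otherwise. These two lattices are adjacent, so (III) holds.

The attacking pairs in a tuple $\bm\lambda$ of $n$ cells form a unit interval graph. Let $H$ be the module of maps $f\colon S_n\to\C[z_1,\ldots,z_n]$ such that $f(w)\equiv f(w\cdot(i\,j))$ modulo $z_i-z_j$ for every $w$ and every edge $ij$, with the action $(\sigma f)(w)=f(\sigma^{-1}w)$ of $S_n$. By \cite[Sections 2--4]{MS}, the module $H$ is free over $\C[z_1,\ldots,z_n]$, and the graded Frobenius characteristic of $H/(z_1,\ldots,z_n)H$ is $G_{\bm\lambda}$. (That paper counts ascents, which is equivalent because $G_{\bm\lambda}$ is symmetric.) The exact functor $V^{\otimes n}\otimes_{S_n}-$ takes $H$ to the module of all $f\in V^{\otimes n}[z_1,\ldots,z_n]$ such that, for each edge $ij$, the part of $f$ antisymmetric in the tensor factors $i$ and $j$ is divisible by $z_i-z_j$. This module is $\N(\bm\lambda)\otimes\C[z_1]$, so (I) holds for $e=0$. From now on let $e\geq1$.

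\medskip
\noindent\textbf{Step 1: The representation $U_A$.}
Let $|A|=e+1$ and $c=c(v_A)$. By Proposition \ref{prop:cell} and Lemma \ref{lem:cross}, we can name the two single cells at positions $p(v_A)\pm\epsilon$ as $v'$ and $v''$, and choose integers $k'$ and $k''$, so that for all $\bm\tau$,
\begin{equation}\label{eq:fuse}
q^{-k'}G(A^\circ,v',\bm\tau)-q^{-k''}G(A^\circ,v'',\bm\tau)=(1-q)G(A,\bm\tau).
\end{equation}
Moreover, when $\bm\tau$ is empty, both terms on the left involve only $q^0$ and $q^1$. Put $W=U_{A^\circ}\otimes V$. By (I) and \eqref{eq:split}, there are subrepresentations $F',F''\subseteq W$ with
\[
L':=y^{-k'}L(A^\circ,v')=F'\oplus yW[y],\qquad L'':=y^{-k''}L(A^\circ,v'')=F''\oplus yW[y],
\]
and \eqref{eq:fuse} gives $\ch F'-\ch F''=s_A$. In both cases of Proposition \ref{prop:cell}, statement (III) for $A^\circ$ shows that $L'$ and $L''$ are adjacent. By Proposition \ref{prop:adj}, one of $F'$ and $F''$ contains the other, and comparing dimensions gives $F''\subseteq F'$. We define $U_A=F'/F''$.

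\medskip
\noindent\textbf{Step 2: A free quotient.}
Let $\bm\lambda=(A,\bm\tau)$ have $n$ shapes and excess $e$, with $|A|\geq2$. Let $R'$ be the ring of Definition \ref{def:N} for $(A^\circ,v',\bm\tau)$, and let $\xi\in R'$ be the difference of the variables of $A^\circ$ and $v'$. We identify $R'/(\xi)$ with the ring $R$ for $\bm\lambda$. The cells $v'$ and $v''$ have the same position relative to each shape of $\bm\tau$. So by \eqref{eq:scale}, the modules
\[
\N'=\xi^{-k'}\N(A^\circ,v',\bm\tau)\quad\text{and}\quad\N''=\xi^{-k''}\N(A^\circ,v'',\bm\tau)
\]
are defined by the same lattices, except that one uses $L'$ and the other uses $L''$. Thus $\N''=\N'\cap\widehat L''$. The quotient $\widehat L'/\widehat L''$ is $U\otimes R$, where $U$ is the tensor product for $\bm\lambda$. Let $\pi_A(f)$ be the class of $\xi^{-k'}f$ in this quotient. The map $\pi_A$ is $R'$-linear, and with $Q=\pi_A\N(A^\circ,v',\bm\tau)$ we have an exact sequence
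\[
0\longrightarrow\N''\longrightarrow\N'\longrightarrow Q\longrightarrow0.
\]
The first two modules are free over $R'$ by induction. By the Auslander--Buchsbaum formula, a nonzero $Q$ has depth at least $\dim R'-1=\dim R$. Applying the same formula over $R$ shows that $Q$ is free over $R$. By \eqref{eq:fuse}, we also have $(1-q)^{n-1}\ch Q=G_{\bm\lambda}$.

\medskip
\noindent\textbf{Step 3: The lattices $L(A,B)$.}
When $\bm\tau$ is a single shape $B$, the module $Q$ is a graded $GL(V)$-stable submodule of $(U_A\otimes U_B)[y]$. It has full rank because $G(A,B)=s_As_B$ at $q=1$, so it is a lattice. We define $L(A,B)=Q$, which depends only on the relative position.

If $|B|\geq2$ as well, we must check that splitting $B$ instead of $A$ gives the same lattice. The maps $\pi_A$ and $\pi_B$ commute, since they involve different tensor factors and different variables. By (II) for excess $e-1$, we have
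\[
\pi_A\N(A^\circ,v_A',B)=\pi_A\pi_B\N(A^\circ,v_A',B^\circ,v_B')=\pi_B\N(A,B^\circ,v_B'),
\]
as required.

\medskip
\noindent\textbf{Step 4: Proof of (I) and (II).}
By Step 2, it suffices to show that $Q=\N(\bm\lambda)$. We compare them in codimension one, as in the lemma of Chang and Skjelbred \cite{CS}. A free $R$-module is the intersection of its localizations at the primes of height one. This applies to $Q$ and to each $\widehat L_{ij}$, hence also to $\N(\bm\lambda)$. So it is enough to prove that $Q_{\mathfrak p}=\N(\bm\lambda)_{\mathfrak p}$ for each prime $\mathfrak p\subset R$ of height one.

Let $\mathfrak P$ be the preimage of $\mathfrak p$ in $R'$. Then $Q_{\mathfrak p}$ is the image of $\N'_{\mathfrak P}$. Localization commutes with finite intersections, and a pair imposes no condition on $\N'_{\mathfrak P}$ unless the difference of its variables lies in $\mathfrak P$. Index the shapes of $\bm\lambda$ so that $A=A_1$. There are three cases.
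\begin{itemize}
\item If $\mathfrak p$ contains no difference $z_i-z_j$, then only the pair $(A^\circ,v')$ imposes a condition, and $Q_{\mathfrak p}=U\otimes R_{\mathfrak p}$.
\item If $\mathfrak p=(z_i-z_j)$ with $i,j>1$, then only the disjoint pairs $(A^\circ,v')$ and $(A_i,A_j)$ impose conditions. By \eqref{eq:split}, the module $\N'_{\mathfrak P}$ is generated by $L'\otimes L(A_i,A_j)$ tensored with the remaining factors. So $Q_{\mathfrak p}=(\widehat L_{ij})_{\mathfrak p}$.
\item If $\mathfrak p=(z_1-z_j)$, then only the three pairs within $(A^\circ,v',A_j)$ impose conditions. The ring $R'_{\mathfrak P}$ is flat over the ring of this triple, so $\N'_{\mathfrak P}$ is generated by $\xi^{-k'}\N(A^\circ,v',A_j)$ tensored with the remaining factors. By Step 3, we get $Q_{\mathfrak p}=(\widehat L_{1j})_{\mathfrak p}$.
\end{itemize}
In each case $Q_{\mathfrak p}=\N(\bm\lambda)_{\mathfrak p}$.

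\medskip
\noindent\textbf{Step 5: Proof of (III).}
Let $|A|=e+1$. We have $L_A^\pm(c)=\pi_A\N(A^\circ,v',u^\pm)$. The two triples have the same lattice at $(A^\circ,v')$, and they have the lattices $L_{A^\circ}^\pm(c)$ at $(A^\circ,u^\pm)$. Their lattices at $(v',u^\pm)$ are adjacent if $|c-c(v_A)|=1$ and equal otherwise. The differences of variables for these last two pairs both become $y$ under $\pi_A$. By \eqref{eq:scale}, and because shrinking a lattice shrinks $\N$, we conclude that
\begin{equation}\label{eq:transfer}
\parbox{0.8\textwidth}{if the lattices are proportional at one of these two pairs and adjacent at the other, then $L_A^+(c)$ and $L_A^-(c)$ are adjacent.}
\end{equation}

If $|c-c(v_A)|=1$ and $c$ is not critical for $A^\circ$, then \eqref{eq:transfer} applies by (III) for $A^\circ$. Next let $c-1$ be the largest content of $A$. If $c(v_A)=c-1$, then $c$ is not critical for $A^\circ$ and we are in the previous case. Otherwise $c-c(v_A)\geq2$ and $c-1$ is the largest content of $A^\circ$, so \eqref{eq:transfer} applies again.

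Finally, suppose that $c$ is not critical for $A$. If $c=c(v_A)$, then the lattices $L_{A^\circ}^\pm(c)$ are adjacent by Step 1. If $c\ne c(v_A)$, then $c$ is not critical for $A^\circ$ by Proposition \ref{prop:cell}, so they are proportional. In both cases \eqref{eq:transfer} shows that the lattices $L_A^\pm(c)$ are adjacent. Their characters differ by a power of $q$. This follows from Lemma \ref{lem:cross} if $A$ has a diagonal of content $c$, and otherwise $u^\pm$ attacks no cell of $A$. By Proposition \ref{prop:adj}, they are proportional. This completes the induction and proves Part 1.

\medskip
\noindent\textbf{Step 6: Proof of Part 2.}
We use induction on $|B|$. If $B$ is a single cell, we apply (III) once for each point $\theta_A+c$ that it passes. If $|B|\geq2$, then $L(A,B)=\pi_B\N(A,B^\circ,v_B')$. Moving $B$ does not change the lattice at $(B^\circ,v_B')$, and by induction it replaces the other two lattices by proportional ones. By \eqref{eq:scale}, it multiplies $L(A,B)$ by an integer power of $y$.
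\end{proof}

\end{document}
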